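\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{A direct construction of the first eigenfunction for fully nonlinear singular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\section{Introduction}

For a linear uniformly elliptic operator $L$ in a bounded domain, Berestycki, Nirenberg and Varadhan \cite{BNV} describe the first eigenvalue of $-L$ as the supremum of the numbers $\lambda$ for which $L+\lambda$ has a positive supersolution. For the $p$-Laplacian one can instead minimize a Rayleigh quotient, and the eigenfunction then comes from compactness.

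Birindelli and Demengel \cite{BD} carried the first description over to operators which scale like the $p$-Laplacian but have no variational structure. We show that for these operators too, the eigenfunction can be obtained from an extremal problem on a compact set.

Let $\alpha>-1$, let $S$ be the space of symmetric $N\times N$ matrices, and let $F$ be a continuous function on $(\R^N\setminus\{0\})\times S$ such that, for some $0<a\le A$,
\begin{itemize}
\item[(H1)] $F(tp,\mu X)=|t|^\alpha\mu F(p,X)$ for $t\neq0$ and $\mu>0$;
\item[(H2)] $a|p|^\alpha\tr Y\le F(p,X+Y)-F(p,X)\le A|p|^\alpha\tr Y$ for $Y\ge0$.
\end{itemize}
These are the hypotheses of \cite{BD}. Continuity is used tacitly there and is explicit in \cite{BD07}. We write $F[u]=F(\nabla u,D^2u)$ and set
$$\bar\lambda=\sup\{\lambda:\ \exists\, v>0\text{ in }\Omega,\ F[v]+\lambda v^{1+\alpha}\le0\text{ in }\Omega\text{ in the viscosity sense}\}.$$
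The main result of \cite{BD} is the existence of an eigenfunction for $\bar\lambda$ (Theorems 1.3 and 5.5 of the 2004 preprint). We prove it in the following form.

\begin{theo}\label{main}
Let $\Omega\subset\R^N$ be a bounded domain of class $C^2$ or, more generally, a bounded domain with a uniform exterior sphere condition. Then $0<\bar\lambda<\infty$, and there is a viscosity solution $\phi$ of
$$\left\{\begin{array}{ll}
F(\nabla\phi,D^2\phi)+\bar\lambda\phi^{1+\alpha}=0&\text{in }\Omega,\\
\phi=0&\text{on }\partial\Omega,
\end{array}\right.$$
which is positive in $\Omega$ and Lipschitz continuous on $\overline\Omega$. In particular $\phi$ is $\gamma$-H\"older continuous for every $\gamma\in(0,1)$.
\end{theo}

The proof in \cite{BD} goes through the Dirichlet problem. It needs a comparison principle, a maximum principle below $\bar\lambda$, and regularity estimates of Ishii--Lions type, each of which rests on the theorem on sums \cite{CIL}. Perron's method and a monotone iteration then solve $F[u]+\lambda u^{1+\alpha}=-1$, and the solutions blow up as $\lambda\uparrow\bar\lambda$. This scheme is extended to operators depending on $x$ in \cite{BD07}. Less regular domains are reached from the smooth case in \cite{BD09,CF}, and recent work on a wider class of singular operators can be found in \cite{HKV}. For $\alpha=0$ see \cite{IY,QS} and the shorter proof of Armstrong \cite{Ar}, which applies the Leray--Schauder alternative to the solution operator and uses $C^{1,\gamma}$ estimates and the Alexandrov--Bakelman--Pucci inequality.

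Our proof uses no comparison between viscosity sub- and supersolutions, no theorem on sums, no regularity theory and no fixed point theorem. Apart from Ascoli's theorem it needs only calculus. There are two steps.
\begin{itemize}
\item Below every supersolution with values in $[\eps,1]$ there is another one with a fixed Lipschitz constant. It is an inf-convolution with a concave function (Theorem \ref{lip}).
\item Among these Lipschitz supersolutions we maximize $\lambda$, and then minimize the integral. The extremal function is a solution with maximum $1$ and boundary value $\eps$ (Proposition \ref{approx}). It remains to let $\eps\to0$.
\end{itemize}

Several ingredients are borrowed. The use of a strictly concave modulus is due to Ishii and Lions \cite{IL}. The idea that a suitable envelope of a supersolution is again a supersolution is familiar from quadratic inf-convolutions \cite{CIL} and convex envelopes \cite{ALL}. Continuity of Perron envelopes has been obtained by translations in \cite{W} and, without comparison, by the weak Harnack inequality in \cite{M}. We use Hopf's barrier and the local modification from Ishii's version of Perron's method \cite{I}. A bounded solution is used to increase $\lambda$ in \cite{BD,BCPR}, and exhaustion of the domain appears in \cite{BNV,BD09}. What we have not found in earlier work is Theorem \ref{lip}, with its one-function substitute for the Ishii--Lions argument, and the resulting construction. It relies on the fact that $F$ does not depend on $x$, as is the case in \cite{BD}.

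Section 2 contains the definitions. Section 3 proves positivity and bounds $\bar\lambda$, Section 4 gives the Lipschitz replacement, and Section 5 proves Theorem \ref{main}. The maximum principle and the Dirichlet problem treated in \cite{BD} are not needed. We do not reprove them, except that the appendix deduces the maximum principle in $C^2$ domains from Theorem \ref{main}.

\section{Preliminaries}

Put $\beta=1+\alpha>0$ and $\nu=(N-1)A/a$. By (H1), $F(p,0)=0$ and $F[tu+c]=t^\beta F[u]$ for $t>0$, $c\in\R$. Hence (H2) gives
\begin{equation}\label{pucci}
|p|^\alpha(a\tr X^+-A\tr X^-)\le F(p,X)\le|p|^\alpha(A\tr X^+-a\tr X^-).
\end{equation}
If $\psi(x)=h(s)$ with $s=|x-z|>0$, the eigenvalues of $D^2\psi$ are $h''$ and, $N-1$ times, $h'/s$. Therefore
\begin{align}
F[\psi]&\le a|h'|^\alpha(h''+\nu h'/s)\quad\text{if }h''\le0<h',\label{rad1}\\
F[\psi]&\ge a|h'|^\alpha(h''+\nu h'/s)\quad\text{if }h'<0\le h''.\label{rad2}
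\end{align}
We say that $\varphi$ \emph{touches $v$ from below} at $x$ if $\varphi\le v$ near $x$ and $\varphi(x)=v(x)$. Touching from above is defined symmetrically.

\begin{defi}\label{def}
Let $U$ be open and $\lambda>0$. A bounded lower semicontinuous function $v\ge0$ is a \emph{$\lambda$-supersolution} in $U$ if
\begin{itemize}
\item[(i)] $F[\varphi](x)+\lambda v(x)^\beta\le0$ whenever $\varphi\in C^2$ touches $v$ from below at $x\in U$ and $\nabla\varphi(x)\ne0$;
\item[(ii)] $v$ is not equal to a positive constant on any ball in $U$.
\end{itemize}
It is a \emph{$\lambda$-solution} if, in addition, it is continuous and $F[\varphi](x)+\lambda v(x)^\beta\ge0$ whenever $\varphi\in C^2$ touches $v$ from above at $x\in U$ and $\nabla\varphi(x)\neq0$.
\end{defi}

This is the definition of \cite{BD} for the equation $F[v]+\lambda v^\beta=0$, a supersolution being identified with its lower semicontinuous envelope. On a ball where $v\equiv c$, that definition asks $\lambda c^\beta\le0$ of a supersolution, which is (ii). It asks $\lambda c^\beta\ge0$ of a subsolution, which is automatic. Only $\lambda>0$ will be needed.

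To pass to limits it is convenient to express (ii) by test functions, in the spirit of \cite{OS}. Fix $q>\max\{2,(\alpha+2)/\beta\}$. Call $\varphi$ \emph{flat at $x$} if $\varphi(y)=g(|y-x|^q)$ near $x$, with $g\in C^2$ and $g'(0)<0$. In that case, by (\ref{pucci}),
\begin{equation}\label{flat}
|F[\varphi](y)|\le C|y-x|^{q\beta-\alpha-2}\longrightarrow0\quad\text{as }y\to x,
\end{equation}
and we set $F[\varphi](x)=0$. A \emph{test function at $x$} is a $C^2$ function which is flat at $x$ or has nonzero gradient there. It is then a test function at all nearby points, and $F[\varphi]$ is continuous near $x$.

The next lemma is essentially Lemma 2.2 of \cite{BD04}. We include its proof.

\begin{lemme}\label{test}
A bounded lower semicontinuous $v\ge0$ is a $\lambda$-supersolution in $U$ if and only if $F[\varphi](x)+\lambda v(x)^\beta\le0$ for every $x\in U$ and every test function $\varphi$ at $x$ which touches $v$ from below at $x$.
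\end{lemme}

\begin{proof}
A constant is touched from below by a flat function, so the condition implies (i) and (ii).

Conversely, suppose that a flat function touches a $\lambda$-supersolution $v$ from below at $x$, and that $v(x)>0$. For a large $K$ and a small closed ball $B\subset U$ centered at $x$, the function $v+K|\cdot-x|^q$ has a strict minimum over $B$ at $x$. Let $y_z$ minimize $v+K|\cdot-z|^q$ over $B$. By lower semicontinuity, $y_z\to x$ and $\liminf v(y_z)\ge v(x)>0$ as $z\to x$.

If $y_z\neq z$, then (i) and (\ref{flat}) give $\lambda v(y_z)^\beta\le C|y_z-z|^{q\beta-\alpha-2}$, which is impossible for $z$ near $x$. So $y_z=z$, and $v(z)-v(y)\le K|y-z|^q$ for all $y,z$ near $x$. Since $q>1$, $v$ is constant near $x$. This contradicts (ii).
\end{proof}

\begin{lemme}\label{stab}
Let $v_n$ be continuous $\lambda_n$-supersolutions (respectively $\lambda_n$-solutions) in $U$. If $v_n\to v$ uniformly and $\lambda_n\to\lambda>0$, then $v$ is a $\lambda$-supersolution (respectively a $\lambda$-solution).
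\end{lemme}

\begin{proof}
Let a test function $\varphi$ touch $v$ from below at $x$. Then $\psi=\varphi-|\cdot-x|^q$ is a test function at $x$, and $v-\psi$ has a strict local minimum there. Hence $v_n-\psi$ has local minima at points $x_n\to x$, and $F[\psi](x_n)+\lambda_nv_n(x_n)^\beta\le0$. Let $n\to\infty$ and use $F[\psi](x)=F[\varphi](x)$. For functions touching from above with nonzero gradient, argue in the same way with $\varphi+|\cdot-x|^q$.
\end{proof}

\section{Positivity and bounds on $\bar\lambda$}

Let $\ell$ be the diameter of $\Omega$.

\begin{prop}\label{bounds}
If $\Omega$ contains a ball of radius $R$, then $0<\bar\lambda\le C_0R^{-\alpha-2}$, where $C_0$ depends only on $a$, $A$, $N$ and $\alpha$.
\end{prop}

The upper bound comes from the following lemma, which is also our strong minimum principle.

\begin{lemme}\label{hopf}
Let $v$ be a $\lambda$-supersolution in $B(z,R)$ with $v(z)>0$. Then $v>0$ in $B(z,R)$ and $\lambda\le C_0R^{-\alpha-2}$.
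\end{lemme}

\begin{proof}[Proof of Proposition \ref{bounds}]
Only $\bar\lambda>0$ is left to check. Let $b=\sup_\Omega x_1$ and $v=2-e^{x_1-b}$. In $\Omega$ we have $1\le v\le2$, $\nabla v\neq0$ and $F[v]\le-ae^{-\beta\ell}$. So $v$ is a $\lambda$-supersolution for $\lambda=a(2e^\ell)^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hopf}]
Choose $0<\rho<R$ with $v>0$ on $\overline B(z,\rho)$, and let
$$\sigma(x)=h(|x-z|),\qquad h(s)=e^{-k(s/R)^q}-e^{-k}.$$
We have $sh''/|h'|=kq(s/R)^q-(q-1)$. Take $k$, depending on $\rho/R$ and the structural constants, so that this exceeds $\nu$ for $s\ge\rho$. By (\ref{rad2}), $F[\sigma]>0$ where $\rho\le|x-z|<R$.

Let $t=\min_{\overline B(z,\rho)}v/\sigma>0$. If $v-t\sigma$ were negative somewhere, it would attain its minimum in the open annulus $\rho<|x-z|<R$, because $v\ge0$ and $\sigma=0$ on $\partial B(z,R)$. At that point (i) would give $F[t\sigma]\le0$, which is false. Thus
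\begin{equation}\label{lower}
v\ge t\sigma>0\quad\text{in }B(z,R).
\end{equation}

We may now take $\rho=R/2$. Then $t\sigma$ touches $v$ from below at some $x\in\overline B(z,R/2)$. It is a test function there, being flat if $x=z$. By Lemma \ref{test}, $\lambda\sigma(x)^\beta\le-F[\sigma](x)$. On $\overline B(z,R/2)$ we have $\sigma\ge c>0$ and $|F[\sigma]|\le CR^{-\alpha-2}$, with structural constants $c$ and $C$. This gives the bound.
\end{proof}

\section{Lipschitz regularity}

Let $r$ be the radius in the exterior sphere condition for $\Omega$. Fix a ball $B_0$ of radius $R$ with $\overline B_0\subset\Omega$, and put $\Lambda=C_0R^{-\alpha-2}$. Call an open set $U$ \emph{admissible} if $B_0\subset U\subset\Omega$ and every $y\in\partial U$ lies on the boundary of a ball $B(c,r)$ disjoint from $U$. By Lemma \ref{hopf}, a positive $\lambda$-supersolution in such a set has $\lambda\le\Lambda$. Define
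$$\kappa=1+\frac\nu r,\qquad L=e^{\kappa\ell}\Big(\frac\Lambda a\Big)^{1/\beta},\qquad\omega(s)=\frac L\kappa\,(1-e^{-\kappa s}).$$

\begin{theo}\label{lip}
Let $U$ be admissible, $0<\eps<1$, and let $v$ be a $\lambda$-supersolution in $U$ with $\eps\le v\le1$. Set $v=\eps$ outside $U$. Then
$$w(x)=\min_{y\in\R^N}\big\{v(y)+\omega(|x-y|)\big\}$$
is $L$-Lipschitz on $\R^N$, satisfies $\eps\le w\le v$, and is a $\lambda$-supersolution in $U$.
\end{theo}

\begin{proof}
We shall use that $0<\omega'\le L$ and $\omega''=-\kappa\omega'$ on $[0,\infty)$, and that $a(\omega')^\beta\ge\Lambda$ on $[0,\ell]$. By (\ref{rad1}) these give, for any $c\in\R^N$,
\begin{equation}\label{barrier}
F\big[\omega(|\cdot-c|-r)\big](x)\le-\Lambda\qquad\text{if }r<|x-c|\le r+\ell.
\end{equation}

The extended function $v$ is lower semicontinuous, and it takes its least value $\eps$ outside $U$. So the minimum is attained, and every minimizer satisfies $|x-y|\le\dist(x,\R^N\setminus U)\le\ell$. Clearly $w$ is $L$-Lipschitz and $\eps\le w\le v$.

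Let a test function $\varphi$ touch $w$ from below at $x\in U$, and let $y$ be a minimizer for $x$. If $y=x$, then $\varphi$ also touches $v$ from below at $x$, and the required inequality holds. Suppose that $y\neq x$ and write
$$\rho=|x-y|,\qquad e=\frac{x-y}\rho,\qquad p=\nabla\varphi(x),\qquad X=D^2\varphi(x).$$
Since $\varphi$ touches $v(y)+\omega(|\cdot-y|)$ from below at $x$,
\begin{equation}\label{jet}
p=\omega'(\rho)e\neq0,\qquad m:=-\langle Xe,e\rangle\ge-\omega''(\rho)\ge|p|.
\end{equation}
As $\lambda w^\beta\le\Lambda$, it is enough to prove that $F(p,X)\le-\Lambda$.

\medskip
\noindent\emph{First case: $y\notin U$.} Then $y\in\partial U$ and $B(x,\rho)\subset U$. The exterior ball $B(c,r)$ at $y$ is tangent to $B(x,\rho)$, so $|x-c|=\rho+r$. Since $v=\eps$ on $\overline B(c,r)$, we have
$$\varphi\le w\le\eps+\omega(|\cdot-c|-r)\quad\text{near }x,$$
with equality at $x$. By (H2) and (\ref{barrier}), $F(p,X)\le-\Lambda$.

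\medskip
\noindent\emph{Second case: $y\in U$.} We move $x$ and $y$ by the same small vector $h$, and let $x$ also slide along $e$. For small $h\in\R^N$ and $t\in\R$, the points $x+h+te$ and $y+h$ are at distance $\rho+t$. By the concavity of $\omega$,
$$\varphi(x+h+te)\le w(x+h+te)\le v(y+h)+\omega(\rho)+|p|t.$$
Put $\xi=Xe$ and choose $t=t(h)=\langle\xi,h\rangle/m$. The function
$$\psi(y+h)=\varphi\big(x+h+t(h)e\big)-\omega(\rho)-|p|\,t(h)$$
then touches $v$ from below at $y$. Since $\langle p,e\rangle=|p|$, its gradient at $y$ is $p$. Its Hessian at $y$ is the quadratic form
$$\langle X(h+te),h+te\rangle=\langle Xh,h\rangle+2t\langle\xi,h\rangle-mt^2=\langle Xh,h\rangle+\frac{\langle\xi,h\rangle^2}m.$$
Because $v$ is a supersolution, (H2) yields
$$0\ge F\Big(p,X+\frac{\xi\otimes\xi}m\Big)\ge F(p,X)+a|p|^\alpha\frac{|\xi|^2}m.$$
By (\ref{jet}), $|\xi|\ge m\ge|p|$. Hence $F(p,X)\le-a|p|^\beta\le-\Lambda$.
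\end{proof}

\section{Existence results}

\subsection{The case of a positive boundary value}

\begin{prop}\label{approx}
Let $U$ be admissible and $0<\eps<1$. Suppose that there is a $\lambda$-supersolution in $U$ with values in $[\eps,1]$. Then there are $\mu\in[\lambda,\Lambda]$ and an $L$-Lipschitz function $u:\R^N\to[\eps,1]$ such that
$$u\text{ is a $\mu$-solution in }U,\qquad u=\eps\text{ outside }U,\qquad\max u=1.$$
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(\mu,u)$ such that $\lambda\le\mu\le\Lambda$, the function $u:\R^N\to[\eps,1]$ is $L$-Lipschitz and equal to $\eps$ outside $U$, and $u$ is a $\mu$-supersolution in $U$. This set is nonempty by Theorem \ref{lip}. It is compact for uniform convergence, by Ascoli's theorem and Lemma \ref{stab}. Choose $(\mu,u)\in\mathcal K$ with $\mu$ maximal and, for this $\mu$, with $\int_Uu$ minimal.

\medskip
\noindent{\bf Claim 1.} $\max u=1$.

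Otherwise $\tilde u=u+\theta(u-\eps)$ takes its values in $[\eps,1]$ for some $\theta>0$. Since $(1+\theta)u=\tilde u+\theta\eps\ge(1+\theta\eps)\tilde u$, we have in the viscosity sense
$$F[\tilde u]\le-\mu\big((1+\theta)u\big)^\beta\le-\mu(1+\theta\eps)^\beta\,\tilde u^\beta.$$
So $\tilde u$ is a $\mu'$-supersolution with $\mu'>\mu$, and $\mu'\le\Lambda$ by Lemma \ref{hopf}. Theorem \ref{lip} then gives a pair $(\mu',w)\in\mathcal K$, against the maximality of $\mu$.

\medskip
\noindent{\bf Claim 2.} \emph{$u$ is a $\mu$-solution.}

Otherwise some $\varphi\in C^2$ touches $u$ from above at a point $x\in U$ where
\begin{equation}\label{strict}
\nabla\varphi\neq0,\qquad F[\varphi]+\mu\varphi^\beta<0.
\end{equation}
As $\varphi\ge\eps$ near $x$ and $\nabla\varphi(x)\neq0$, we have $\varphi(x)>\eps$. Add $|\cdot-x|^q$ to $\varphi$. We can then find a closed ball $B\subset U$ centered at $x$, and $\eta>0$, such that (\ref{strict}) and $\varphi-\eta>\eps$ hold on $B$, and $\varphi-\eta>u$ on $\partial B$. Define
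$$\tilde u=\min\{u,\varphi-\eta\}\text{ in }B,\qquad\tilde u=u\text{ elsewhere}.$$
This function is continuous, $\eps\le\tilde u\le u$, and $\tilde u(x)<u(x)$. A test function touching $\tilde u$ from below touches either $u$ or $\varphi-\eta$ from below at the same point. Hence $\tilde u$ is a $\mu$-supersolution. Theorem \ref{lip} gives $(\mu,w)\in\mathcal K$ with $w\le\tilde u$, against the minimality of $\int_Uu$.
\end{proof}

\subsection{The case $\lambda=\bar\lambda$}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{bounds}, $0<\bar\lambda\le\Lambda$. Choose positive numbers $\lambda_n\to\bar\lambda$ and $\lambda_n$-supersolutions $v_n$ in $\Omega$, normalized so that $0<v_n\le1$. They may tend to zero at the boundary, so we work in
$$\Omega_n=\{x:\ d(x)>1/n\},\qquad d(x)=\dist(x,\R^N\setminus\Omega).$$

These sets are admissible for large $n$. Indeed, let $y\in\partial\Omega_n$, and let $B(c,r)$ be the exterior ball at a point of $\partial\Omega$ nearest to $y$. The ball $B(c,r+1/n)$ is disjoint from $\Omega_n$ and has $y$ on its boundary. It contains a ball of radius $r$ with the same two properties.

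Apply Proposition \ref{approx} in $\Omega_n$ with
$$\eps_n=\min\Big\{\frac1n,\ \min_{\overline\Omega_n}v_n\Big\}>0.$$
We obtain $\mu_n\in[\lambda_n,\Lambda]$ and $L$-Lipschitz $\mu_n$-solutions $u_n$ in $\Omega_n$, with $\max u_n=1$ and $u_n=\eps_n$ outside $\Omega_n$. Along a subsequence, $\mu_n\to\mu\ge\bar\lambda$ and $u_n\to\phi$ uniformly on $\R^N$. The function $\phi\ge0$ is $L$-Lipschitz, vanishes outside $\Omega$, and has maximum $1$. By Lemma \ref{stab} it is a $\mu$-solution in each $\Omega_n$, hence in $\Omega$.

By Lemma \ref{hopf}, the nonempty open set $\{\phi>0\}$ contains $B(z,d(z))$ whenever it contains $z$. It is therefore closed in $\Omega$, and so equal to $\Omega$. The definition of $\bar\lambda$ now gives $\mu\le\bar\lambda$. Thus $\mu=\bar\lambda$.
\end{proof}

\begin{rema}\label{closed}
In \cite{BD07} the result of \cite{BD} is quoted for the number $\tilde\lambda\le\bar\lambda$ defined by supersolutions which are positive on $\overline\Omega$. The same proof gives a positive Lipschitz eigenfunction for $\tilde\lambda$. Take $\lambda_n\to\tilde\lambda$, replace $\Omega_n$ by $\Omega$, and note that $\mu_n\le\tilde\lambda$ because $u_n\ge\eps_n$.
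\end{rema}

\section{Appendix: The maximum principle}

Nothing above depends on this section. We add the argument of \cite{BD07}, shortened by the use of $\phi$, to show that $\bar\lambda$ is also the threshold for the maximum principle. We need the following case of the theorem on sums \cite[Theorem 3.2]{CIL}. Let $u$ and $-v$ be upper semicontinuous and $\Phi\in C^2$. If $u(x)-v(y)-\Phi(x-y)$ has an interior local maximum at $(x,y)$, and $p=\nabla\Phi(x-y)$, then there are matrices $X\le Y$ with $(p,X)\in\overline J^{2,+}u(x)$ and $(p,Y)\in\overline J^{2,-}v(y)$.

\begin{prop}
Let $\Omega$ be a bounded $C^2$ domain and $\tau<\bar\lambda$. Let $u$ be upper semicontinuous on $\overline\Omega$, with $F[u]+\tau|u|^\alpha u\ge0$ in $\Omega$ in the viscosity sense and $u\le0$ on $\partial\Omega$. Then $u\le0$. Consequently $\tilde\lambda=\bar\lambda$.
\end{prop}

\begin{proof}
Suppose that $M=\max u>0$. We use the inequality only where $u>0$, so we may assume $\tau\ge0$.

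If $u-M\omega(d)$ had a positive maximum at some $x\in\Omega$, let $B(c,r)$ be the exterior ball at a boundary point nearest to $x$. Up to an additive constant, $M\omega(|\cdot-c|-r)$ would touch $u$ from above at $x$. Then (\ref{barrier}) would give $\Lambda M^\beta\le\tau M^\beta$, which is false. So $u\le MLd$. On the other hand, (\ref{lower}) with $\rho=R/2$, applied in interior tangent balls of a fixed radius, gives $\phi\ge c_0d$ with $c_0>0$. Hence $T=\sup_\Omega u/\phi$ is positive and finite.

Choose $0<t<T$ with $\bar\lambda t^\beta>\tau T^\beta$. Let $(x_j,y_j)$ maximize $u(x)-t\phi(y)-j|x-y|^q$ on $\overline\Omega\times\overline\Omega$. Then $|x_j-y_j|\to0$ and
$$T\phi(x_j)\ge u(x_j)\ge\max(u-t\phi)>0,$$
so both points stay in a compact subset of $\Omega$ for large $j$. By Lemma \ref{test} no flat function touches $\phi$ from below in $\Omega$, so $x_j\neq y_j$. The theorem on sums, with $p\neq0$, gives
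$$-\tau T^\beta\phi(x_j)^\beta\le F(p,X)\le F(p,Y)\le-\bar\lambda t^\beta\phi(y_j)^\beta.$$
As $j\to\infty$ this contradicts the choice of $t$.

Finally, if $\tilde\lambda<\bar\lambda$, the eigenfunction of Remark \ref{closed} would contradict what we have just proved.
\end{proof}

\end{document}
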